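\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\PLD}{\mathsf{PLD}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The old dinv is good enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

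\begin{document}

\begin{abstract}
D'Adderio and Iraci \cite{DI} identified the new dinv of \cite{DGZ} with the ordinary dinv of those partially labelled Dyck paths in which every positive label is a decorated rise. This gives a compositional formula for that family of paths. We prove a compositional formula for \emph{all} partially labelled decorated Dyck paths, with the ordinary dinv and with no restriction on labels, zeros or decorations. Our composition extends both the zero composition of \cite{DI} and the diagonal composition of the compositional Delta theorem. In particular we obtain a compositional refinement of the full generalized Delta theorem for $\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n$. The main tool is a bijection that trades maximal labels for zero valleys in the presence of decorated rises.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The shuffle conjecture of \cite{HHLRU} expresses $\nabla e_n$ as a sum over labelled Dyck paths, weighted by dinv and area. Haglund, Morse and Zabrocki \cite{HMZ} refined it by prescribing where the path returns to the diagonal, which replaces $e_n$ by a Hall--Littlewood function $C_\alpha$. Carlsson and Mellit \cite{CM} proved the conjecture in this \emph{compositional} form.

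The operator $\Delta_{h_m}$ does not fit easily in this picture. Duane, Garsia and Zabrocki \cite{DGZ} showed that $\langle\Delta_{h_m}C_\alpha,e_n\rangle$ enumerates the two car parking functions whose big cars have composition $\alpha$. To do so they had to replace dinv by a recursively defined statistic, \emph{ndinv} (see also \cite{HK}). D'Adderio and Iraci \cite{DI} then found a bijection under which ndinv becomes the ordinary dinv of a partially labelled Dyck path, and $\alpha$ becomes its \emph{zero composition}. In the paths that they obtain, all positive labels are decorated rises. This is a very special case of the objects of the \emph{generalized Delta conjecture} of Haglund, Remmel and Wilson \cite{HRW}, a formula for $\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n$ in terms of paths with $m$ zero labels and $k$ decorated rises.

Much has been proved since then. For $m=0$, a compositional Delta conjecture was stated in \cite{DIV} and proved by D'Adderio and Mellit \cite{DM}; Qiu and Zhang \cite{QZ} gave a nonsymmetric version. The generalized Delta conjecture was proved by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}, by a method that does not see compositions. To our knowledge, no compositional refinement of the full symmetric function is known for $m>0$. The obvious candidate, in which the composition ignores the zeros, is false already for two cars: this is why ndinv was introduced.

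In this work we show that the ordinary dinv is compositional on all partially labelled decorated Dyck paths, once the composition is chosen correctly. In the paths of \cite{DI} the zeros are exactly the undecorated rows, and we let the composition count \emph{all undecorated rows}, whatever their labels. We define explicit linear operators $\cD_{m,k}$, independent of the composition, and prove that for $n>k\geq0$, $m\geq 0$ and $\gamma\vDash m+n-k$
\[
\cD_{m,k}\,C_\gamma=\sum_{\substack{D\in\PLD(m,n)^{\ast k}\\ \comp(D)=\gamma}}q^{\dinv(D)}t^{\area(D)}x^D,
\qquad
\sum_{\gamma\vDash m+n-k}\cD_{m,k}\,C_\gamma=\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n .
\]
Our main result, Theorem~\ref{thm:main}, also allows the path to start with a zero. It therefore evaluates the enumerators of \cite{DI} without their restriction on the positive labels. At $m=0$ it is the theorem of \cite{DM}, which we use, and it implies the theorem of \cite{BHMPS}, which we do not use.

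The proof builds on the \emph{pushing} of maximal labels to zero valleys. This idea was introduced in \cite{DIV} for undecorated paths. Iraci and Vanden Wyngaerd \cite{IV} extended it to decorated valleys, keeping track of the number of touching points, and combined it with an identity of D'Adderio and Romero \cite{DR}. These are the closest earlier results, and the shape of $\cD_{m,k}$ is modelled on that identity. Pushing does not apply as it stands to decorated rises, since it destroys some rises and creates others. Our bijection repairs this by moving decorations to other places in the path, in a way that preserves the whole composition.

We stress that our operators act on $C_\gamma$ with $\gamma\vDash m+n-k$. For $m>0$ we do not give a formula for $\Delta_{h_m}\Theta_{e_k}\nabla C_\alpha$ with $\alpha\vDash n-k$. With the ordinary dinv and the composition that ignores the zeros, there is no formula for any linear operator (Proposition~\ref{prop:sharp}).

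\medskip

Section~2 contains the combinatorial definitions, and Section~3 recalls the known Delta theorems. In Section~4 we define the operators $\cD_{m,k}$ and relate them to $\Delta_{h_m}$. The bijection is in Section~5. In Section~6 we prove the main theorem and discuss the choice of the composition.

\section{Combinatorial definitions}

We describe paths through their area words.

\subsection{Dyck paths}

Labels are taken from the ordered set $0<1<2<\dots<\infty$. The labels other than $0$ and $\infty$ are called \emph{positive}.

\begin{definition}
A \emph{path} is a finite, possibly empty, sequence of \emph{rows} $(a_1,l_1),\dots,(a_N,l_N)$. Each row has a \emph{height} $a_i\in\mathbb N$ and a label $l_i$, with $a_1=0$ and $a_i\leq a_{i-1}+1$. Row $i$ is a \emph{rise} if $a_i=a_{i-1}+1$, and in this case we require $l_{i-1}<l_i$. Any rise may be \emph{decorated}. A row of height $0$ is called \emph{diagonal}.
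\end{definition}

We write $l_a$ for a row with label $l$ and height $a$, and $l_a^\ast$ if it is decorated. A row labelled $0$ is never a rise, and a row labelled $\infty$ is never followed by a rise.

\begin{definition}
A pair of rows $i<j$ is an \emph{inversion} if $a_i=a_j$ and $l_i<l_j$ (\emph{primary}), or if $a_i=a_j+1$ and $l_i>l_j$ (\emph{secondary}). For a path $D$, let
\begin{itemize}
\item $\dinv(D)$ be the number of inversions,
\item $\area(D)$ be the sum of the heights of the undecorated rows,
\item $\dec(D)$ be the number of decorated rows,
\item $z(D)$ be the number of labels equal to $0$ or $\infty$,
\item $x^D$ be the product of the $x_{l_i}$ over the positive labels.
\end{itemize}
We set
\[
\wt(D)\coloneqq u^{z(D)}v^{\dec(D)}q^{\dinv(D)}t^{\area(D)}x^D .
\]
\end{definition}

A path is \emph{partially labelled} if it has no label $\infty$. We denote by $\PLD(m,n)^{\ast k}$ the set of partially labelled paths with $m$ zeros, $n$ positive labels and $k$ decorated rises \emph{whose first label is positive}. We will also consider paths that start with a zero, as in \cite{DI}.

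\subsection{Compositions}

\begin{definition}\label{def:comp}
A diagonal row of a partially labelled path $D$ is a \emph{break} if its label is positive, or if its label is $0$ and no earlier diagonal row has a positive label. Cutting $D$ just before each break divides it into \emph{blocks}. The \emph{size} of a block is the number of its undecorated rows.

The blocks that start with a zero come first. Let $\beta$ be the sequence of their sizes, and $\gamma$ the sequence of the sizes of the other blocks. We set $\comp(D)\coloneqq(\beta;\gamma)$, and we write simply $\gamma$ when $\beta$ is empty.
\end{definition}

For example, the breaks of
\[
D=0_0\;2_1^\ast\;0_1\;\;1_0\;3_1\;0_0\;2_1^\ast\;\;2_0
\]
are rows $1$, $4$ and $8$, and $\comp(D)=(2;3,1)$. Three cases deserve mention.
\begin{itemize}
\item If $D\in\PLD(m,n)^{\ast k}$, then $\beta$ is empty and $\gamma\vDash m+n-k$.
\item If $D$ has no zeros, then $\gamma$ is the diagonal composition of \cite{DIV,DM}.
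\item If every positive label is a decorated rise, then $\gamma$ is empty and $\beta$ is the zero composition of \cite{DI}.
\end{itemize}
Our goal is to compute, for all compositions $\beta$ and $\gamma$,
\[
Z_{\beta;\gamma}(u,v)\coloneqq\sum_{\comp(D)=(\beta;\gamma)}\wt(D).
\]

\subsection{Capped paths}

\begin{definition}
A \emph{capped path} is a path with no label $0$. Its blocks are obtained by cutting before every diagonal row, and its composition lists their sizes. A capped path is \emph{proper} if no diagonal row is labelled $\infty$.
\end{definition}

We denote by $A_\gamma(u,v)$ the sum of the weights of the capped paths of composition $\gamma$, and by $A^\circ_\gamma(u,v)$ the sum over the proper ones.

\section{The Delta conjecture}

We follow \cite{Hag} for symmetric functions and plethystic notation. Let $\Lambda$ be the algebra of symmetric functions over $\mathbb Q(q,t)$, and let $\widetilde H_\mu$ be the modified Macdonald polynomials. Let $B_\mu=\sum q^it^j$, summed over the cells $(i,j)$ of $\mu$, with the corner cell at $(0,0)$. The operators $\Delta_f$, $\Delta'_f$ and $\nabla$ act on $\widetilde H_\mu$ with eigenvalues $f[B_\mu]$, $f[B_\mu-1]$ and $e_{|\mu|}[B_\mu]$ respectively.

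For $\mu\neq\varnothing$, let $\mathbf\Pi\widetilde H_\mu=\prod_{(i,j)\neq(0,0)}(1-q^it^j)\,\widetilde H_\mu$. The \emph{Theta operators} of \cite{DIV} are
\[
\Theta_{e_k}F\coloneqq\mathbf\Pi\; e_k\!\left[\frac{X}{(1-q)(1-t)}\right]\mathbf\Pi^{-1}F
\]
for $F$ of positive degree, with $\Theta_{e_k}1\coloneqq\delta_{k,0}$. By \cite[Theorem~3.1]{DIV},
\begin{equation}\label{eq:theta}
\Theta_{e_k}\nabla e_{n-k}=\Delta'_{e_{n-k-1}}e_n\qquad(n>k\geq0).
\end{equation}

The generalized Delta conjecture \cite{HRW}, now a theorem \cite{BHMPS}, states that for $n>k\geq 0$ and $m\geq0$
\begin{equation}\label{eq:gendelta}
\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n=\sum_{D\in\PLD(m,n)^{\ast k}}q^{\dinv(D)}t^{\area(D)}x^D .
\end{equation}
The case $m=0$ has the following refinement. The functions $C_\gamma$ are recalled in the next section.

\begin{theorem}[D'Adderio--Mellit \cite{DM}]\label{thm:DM}
For $n>k\geq0$ and $\gamma\vDash n-k$,
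\[
\Theta_{e_k}\nabla C_\gamma=\sum_{\substack{D\in\PLD(0,n)^{\ast k}\\ \comp(D)=\gamma}}q^{\dinv(D)}t^{\area(D)}x^D .
\]
\end{theorem}

Our $\nabla$ differs from the one in \cite{DM} by the sign $(-1)^{|\mu|}$.

\section{Symmetric functions}

Here we construct the operators $\cD_{m,k}$ and prove the identities that we need about them.

\subsection{Notation}

We write $(a;q)_i=(1-a)(1-aq)\cdots(1-aq^{i-1})$ and $\Omega[X]=\sum_{i\geq0}h_i[X]$, and we use the standard $q$-factorials and $q$-binomials. The adjoint of multiplication by $h_j$ is $h_j^\perp$. Any $h_j^\perp$ or $\Theta_{e_j}$ with $j<0$ is zero. Set
\[
B(w)F\coloneqq F\!\left[X+\frac{1-q}{w}\right]\Omega[-wX],\qquad
C(y)F\coloneqq F\!\left[X+\frac{1-q}{qy}\right]\Omega[yX].
\]
The operators of Haglund, Morse and Zabrocki are
\[
\B_b\coloneqq(-1)^b\,[w^b]\,B(w),\qquad \C_a\coloneqq(-1/q)^{a-1}\,[y^a]\,C(y).
\]
Note that $\B_b1=e_b$. For a composition $\gamma$ of length $\ell=\ell(\gamma)$, let $C_\gamma\coloneqq\C_{\gamma_1}\cdots\C_{\gamma_\ell}1$, with $C_\varnothing=1$. By \cite{HMZ}, the functions $E_{N,r}$ of Garsia and Haglund satisfy
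\begin{equation}\label{eq:E}
E_{N,r}=\sum_{\gamma\vDash N,\ \ell(\gamma)=r}C_\gamma,\qquad e_N=\sum_{\gamma\vDash N}C_\gamma .
\end{equation}
In particular $E_{N,0}=\delta_{N,0}$, and $E_{N,r}=0$ for $N<r$.

\subsection{Some basic identities}

The case $b\geq0$ of the next lemma is in \cite[Section~3]{HMZ}. We also need $b=-1$.

\begin{lemma}\label{lem:comm}
For $a\geq1$ and $b\geq-1$ we have $\B_b\C_a=q\,\C_a\B_b+(q-1)\,\delta_{a,1}\delta_{b,-1}$.
\end{lemma}

\begin{proof}
Let $G=F\big[X+\frac{1-q}{w}+\frac{1-q}{qy}\big]\Omega[(y-w)X]$. In each degree in $X$ this is a Laurent polynomial in $y$ and $w$. We have
\begin{align*}
B(w)C(y)F&=\Omega\!\left[\frac{(1-q)y}{w}\right]G=\Big(1+(1-q)\sum_{i\geq1}(y/w)^i\Big)G,\\
q\,C(y)B(w)F&=q\,\Omega\!\left[\frac{(q-1)w}{qy}\right]G=\Big(q+(q-1)\sum_{i\geq1}(w/y)^i\Big)G .
\end{align*}
The difference is $(1-q)\,G\sum_{i\in\mathbb Z}(y/w)^i$. Its coefficient of $w^by^a$ is $1-q$ times the coefficient of $y^{a+b}$ in
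\[
G|_{w=y}=F\!\left[X+\frac{1-q^2}{qy}\right].
\]
This is a polynomial in $1/y$ with constant term $F$. So the coefficient vanishes unless $a=1$ and $b=-1$, when it equals $(1-q)F$. The factor $(-1)^b$ in $\B_b$ gives the stated sign.
\end{proof}

Define
\[
\partial\coloneqq\frac{\B_{-1}}{q-1},\qquad
\mathbb E(u)\coloneqq\sum_{j\geq0}\frac{u^j\partial^j}{[j]_q!},\qquad
\mathbb K(u)\coloneqq\sum_{i\geq0}(-u)^i\frac{(\B_0;q)_i}{(q;q)_i}.
\]
For a composition $\gamma$, let $I(\gamma)\coloneqq\{i:\gamma_i=1\}$. For $S\subseteq I(\gamma)$, let $\gamma\setminus S$ be obtained by deleting the parts indexed by $S$, and put
\[
\inv(S)\coloneqq\#\{(i',i):1\le i'<i,\ i'\notin S,\ i\in S\}.
\]

\begin{lemma}\label{lem:action}
Let $\gamma$ be a composition of length $\ell$ and let $b\geq0$. Then
\begin{align}
\B_bC_\gamma&=q^{\ell}\sum_{\delta\vDash b}C_{\gamma\delta},\label{eq:B}\\
\mathbb K(u)\,C_\gamma&=\frac{C_\gamma}{(-u;q)_\ell},\label{eq:K}\\
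\mathbb E(u)\,C_\gamma&=\sum_{S\subseteq I(\gamma)}u^{|S|}q^{\inv(S)}C_{\gamma\setminus S},\label{eq:EC}
\end{align}
where $\gamma\delta$ denotes concatenation.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comm}, $\B_bC_\gamma=q^\ell\,\C_{\gamma_1}\cdots\C_{\gamma_\ell}e_b$, so \eqref{eq:B} follows from \eqref{eq:E}. In particular $\B_0C_\gamma=q^\ell C_\gamma$, and \eqref{eq:K} is the $q$-binomial theorem.

Lemma~\ref{lem:comm} also gives $\partial\,\C_a=q\,\C_a\partial+\delta_{a,1}$. Since $\partial1=0$, we get
\[
\partial C_\gamma=\sum_{i\in I(\gamma)}q^{i-1}C_{\gamma\setminus\{i\}}.
\]
Now apply $\partial^j$, and consider the term that deletes a $j$-set $S$ in a given order. Its exponent of $q$ is $\inv(S)$ plus the number of pairs $i'<i$ in $S$ such that $i$ is deleted before $i'$. Summing over the orders gives $q^{\inv(S)}[j]_q!$. This proves \eqref{eq:EC}.
\end{proof}

\subsection{A new family of operators}

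Consider the following operators on $\Lambda[[u,v]]$:
\[
\cL\coloneqq\Big(\sum_{j\geq0}u^jh_j^\perp\Big)\Big(\sum_{k\geq0}v^k\Theta_{e_k}\Big)\nabla,
\qquad
\cL^\circ\coloneqq\cL\;\mathbb E(u)^{-1}.
\]

\begin{definition}
We define $\cD(u,v)=\sum_{m,k\geq0}u^mv^k\,\cD_{m,k}$ by
\begin{equation}\label{eq:D}
\cD(tu,v)\coloneqq\cL^\circ\,\mathbb K(uv).
\end{equation}
\end{definition}

The inverse of the $q$-exponential is $\mathbb E(u)^{-1}=\sum_j(-u)^jq^{\binom j2}\partial^j/[j]_q!$. Hence $\cD_{m,k}$ is the finite sum
\[
\cD_{m,k}=t^{-m}\sum_{i,j\geq0}\frac{(-1)^i\,q^{\binom j2}}{(q;q)_i\,(q;q)_j}\;
h^\perp_{m-i-j}\;\Theta_{e_{k-i}}\nabla\;\B_{-1}^{\,j}\;(\B_0;q)_i .
\]
It maps degree $m+n-k$ to degree $n$, and $\cD_{0,k}=\Theta_{e_k}\nabla$.

To see $\Delta_{h_m}$ appear, we use \cite[Corollary~9.2]{DR}, in the form stated in \cite[Section~2]{IV} and reindexed:
\begin{equation}\label{eq:DR}
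h_m^\perp\Theta_{e_k}\nabla E_{N,r}=\sum_{\substack{i,j\geq0\\ i+j\leq m}}t^{m-i-j}q^{\binom i2}\qbinom{r-j}{i}\qbinom{r}{j}\Delta_{h_{m-i-j}}\Theta_{e_{k-i}}\nabla E_{N-m+i,\,r-j}.
\end{equation}

\begin{theorem}\label{thm:sum}
For $n>k\geq0$ and $m\geq0$,
\[
\cD_{m,k}\,e_{m+n-k}=\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n .
\]
\end{theorem}

\begin{proof}
Put $G_{N,r}\coloneqq\sum_{m,k}(tu)^mv^k\Delta_{h_m}\Theta_{e_k}\nabla E_{N-m,r}$. By the $q$-binomial theorem, \eqref{eq:DR} says that
\[
\cL E_{N,r}=\sum_{j=0}^ru^j\qbinom rj(-uv;q)_{r-j}\,G_{N-j,r-j}.
\]
Next, sum \eqref{eq:EC} over the $\gamma\vDash N$ of length $r$. A pair $(\gamma,S)$ with $|S|=j$ amounts to an arbitrary $j$-subset of $\{1,\dots,r\}$ together with a composition of $N-j$ of length $r-j$. Since $\cL=\cL^\circ\,\mathbb E(u)$, we obtain
\[
\cL E_{N,r}=\sum_{j=0}^ru^j\qbinom rj\,\cL^\circ E_{N-j,r-j}.
\]
Comparing the two formulas, by induction on $r$, gives $\cL^\circ E_{N,r}=(-uv;q)_r\,G_{N,r}$. By \eqref{eq:K} and \eqref{eq:D} this means $\cD(tu,v)E_{N,r}=G_{N,r}$. Sum over $r$, take the coefficient of $u^mv^k$ with $N=m+n-k$, and apply \eqref{eq:theta}.
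\end{proof}

\section{Pushing with decorated rises}

This section contains the combinatorial core of the article.

\begin{theorem}\label{thm:bij}
Let $\gamma$ be a composition of length $\ell\geq1$. There is a bijection $\Psi$ from the proper capped paths $P$ of composition $\gamma$ to the pairs $(D,S)$, where $D$ is a partially labelled path with $\comp(D)=\gamma$ and $S\subseteq\{0,1,\dots,\ell-1\}$. If $\Psi(P)=(D,S)$, then $x^P=x^D$ and
\begin{align*}
z(P)&=z(D)+|S|, & \dec(P)&=\dec(D)+|S|,\\
\area(P)&=\area(D)+z(D), & \dinv(P)&=\dinv(D)+\sum_{c\in S}c .
\end{align*}
Consequently
\begin{equation}\label{eq:push}
A^\circ_\gamma(u,v)=(-uv;q)_\ell\;Z_{\varnothing;\gamma}(tu,v).
\end{equation}
\end{theorem}

Throughout the section, capped paths are proper and partially labelled paths start with a positive label.

\subsection{Skeletons}

A \emph{skeleton} is a sequence $\sigma=((a_1,l_1),\dots,(a_n,l_n))$ with $a_1=0$, $0\le a_{i+1}\leq a_i+1$, and arbitrary positive labels. There is no condition on the labels along rises. We define $\dinv(\sigma)$ as for paths, and we set $a_{n+1}\coloneqq0$.

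A \emph{slot} of $\sigma$ is a pair $(i,h)$ with $1\leq i\leq n$ and $\max(a_{i+1}-1,0)\leq h\leq a_i$. An index $i$ with $a_{i+1}=a_i+1$ is an \emph{ascent}; the only slot that it carries is $(i,a_i)$. Let
\[
\mathcal T\coloneqq\{1\le i\le n: a_{i+1}\leq a_i\},\qquad
\mathcal V\coloneqq\{i\in\mathcal T: a_{i+1}\geq1\}.
\]
For $0\leq i\leq n$ and $h\geq0$, define
\[
\epsilon(i,h)\coloneqq\#\{j: i<j\leq n,\ a_j=h\}+\#\{j: 1\le j\leq i,\ a_j=h+1\}.
\]

A \emph{filling} of $\sigma$ assigns an integer $r_{i,h}\geq0$ to each slot, subject to the condition
\begin{equation}\label{eq:star}
r_{i,a_i}\geq1\quad\text{if $i$ is an ascent and } l_i\geq l_{i+1}.
\end{equation}
A filling produces two undecorated paths. For each $i$, go through the slots $(i,h)$ by decreasing $h$, and insert between rows $i$ and $i+1$ of $\sigma$
\begin{itemize}
\item $r_{i,h}$ rows $0_h$, to get a partially labelled path $D(\sigma,r)$;
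\item $r_{i,h}$ rows $\infty_{h+1}$, to get a capped path $P(\sigma,r)$.
\end{itemize}
Passing from $P(\sigma,r)$ to $D(\sigma,r)$ is the pushing of \cite{DIV}.

\begin{lemma}\label{lem:skeleton}
Every nonempty undecorated partially labelled path is $D(\sigma,r)$, and every nonempty undecorated capped path is $P(\sigma,r)$, for a unique pair $(\sigma,r)$. Both $D(\sigma,r)$ and $P(\sigma,r)$ have dinv equal to
\[
\dinv(\sigma)+\sum_{(i,h)}r_{i,h}\,\epsilon(i,h).
\]
Their rises are the following.
\begin{enumerate}
\item For each ascent $i$, one rise of height $a_i+1$. In $D(\sigma,r)$ it is row $i+1$ of $\sigma$. In $P(\sigma,r)$ it is the row that directly follows row $i$ of $\sigma$.
\item In $P(\sigma,r)$, for each $i\in\mathcal T$ with $r_{i,a_i}\geq1$, the first $\infty$ in the slot $(i,a_i)$.
\item In $D(\sigma,r)$, for each $i\in\mathcal V$ with $r_{i,a_{i+1}-1}\geq1$, row $i+1$ of $\sigma$.
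\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ consist of the rows with a positive label. A zero is never a rise. So the zeros between rows $i$ and $i+1$ of $\sigma$ have weakly decreasing heights, at most $a_i$ and at least $a_{i+1}-1$. Similarly, no rise follows an $\infty$. So the $\infty$'s in that position have weakly decreasing heights, at most $a_i+1$ and at least $\max(a_{i+1},1)$. In both cases $a_{i+1}\leq a_i+1$, and the inserted rows are described by the slots.

A rise directly after a $0$, or one labelled $\infty$, satisfies the condition on labels automatically. The only other rises occur at ascents whose slot is empty, and there the condition on labels is \eqref{eq:star}. This proves the first claim, and the list of rises follows by inspection.

Two inserted rows have equal labels, so they do not form an inversion. A row $0_h$ in the slot $(i,h)$ forms primary inversions with the later rows of $\sigma$ of height $h$. It forms secondary inversions with the earlier rows of $\sigma$ of height $h+1$, and there are no others. A row $\infty_{h+1}$ in that slot forms inversions with the same rows, with primary and secondary exchanged. Either way there are $\epsilon(i,h)$ of them.
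\end{proof}

\subsection{Matching the rises}

The rises of types (2) and (3) occur in different places. The next lemma matches these places. The walk in its proof is that of Haglund's zeta map (see \cite[Chapter~3]{Hag}).

\begin{lemma}\label{lem:walk}
If $\sigma$ has $\ell$ diagonal rows, then as multisets
\[
\{\epsilon(i,a_i):i\in\mathcal T\}=\{\epsilon(i,a_{i+1}-1):i\in\mathcal V\}\uplus\{0,1,\dots,\ell-1\}.
\]
\end{lemma}

\begin{proof}
Let $n_h$ be the number of rows of $\sigma$ of height $h$. Then $\epsilon(0,h)=n_h$ and $\epsilon(n,h)=n_{h+1}$. The difference $\epsilon(i,h)-\epsilon(i-1,h)$ is $-1$ if $a_i=h$, is $+1$ if $a_i=h+1$, and is $0$ otherwise. So the sequences $\epsilon(0,h),\dots,\epsilon(n,h)$, for $h=0,1,2,\dots$, join into a single walk on $\mathbb N$ from $n_0=\ell$ to $0$.

Each row $i$ gives one down step, which ends at $\epsilon(i,a_i)$. Each row $i+1$ with $a_{i+1}\geq1$ gives one up step, which starts at $\epsilon(i,a_{i+1}-1)$. The number of steps from $c+1$ to $c$, minus the number of steps from $c$ to $c+1$, is $1$ if $c<\ell$ and $0$ otherwise. Hence
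\[
\{\epsilon(i,a_i):1\leq i\leq n\}=\{\epsilon(i,a_{i+1}-1):a_{i+1}\geq1\}\uplus\{0,1,\dots,\ell-1\}.
\]
An ascent $i$ contributes the same element $\epsilon(i,a_i)$ to both sides. Removing these elements gives the claim.
\end{proof}

For each $c\geq0$ make two lists. The first consists of the $i\in\mathcal T$ with $\epsilon(i,a_i)=c$, in increasing order. The second consists of the $i\in\mathcal V$ with $\epsilon(i,a_{i+1}-1)=c$, in increasing order, followed by the number $c$ itself if $c<\ell$. By the lemma the lists have equal length. Matching them in order defines a bijection
\[
\phi_\sigma\colon\mathcal T\longrightarrow\mathcal V\sqcup\{0,1,\dots,\ell-1\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Fix a skeleton $\sigma$, a filling $r$ and a set $J$ of ascents. Let $P_0$ and $D_0$ be $P(\sigma,r)$ and $D(\sigma,r)$ with the rises of type (1) indexed by $J$ decorated. By Lemma~\ref{lem:skeleton}, these two paths have the same monomial and the same values of $z$, $\dec$ and $\dinv$.

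In both paths the blocks start at the diagonal rows of $\sigma$. Corresponding blocks have equally many rows and equally many decorations, so the compositions agree. Corresponding decorated rises have the same height, while each inserted row is one unit higher in $P_0$. Hence $\area(P_0)=\area(D_0)+z(D_0)$.

For $T\subseteq\mathcal T$, let $P_T$ be obtained from $P_0$ by inserting, for each $i\in T$, a decorated row $\infty^\ast_{a_i+1}$ directly after row $i$ of $\sigma$. Each insertion raises $z$ and $\dec$ by $1$ and $\dinv$ by $\epsilon(i,a_i)$. It changes neither the area nor the composition, because the new row is decorated.

For $V\subseteq\mathcal V$, let $D_V$ be obtained from $D_0$ as follows. For each $i\in V$, insert a zero of height $a_{i+1}-1$ directly before row $i+1$ of $\sigma$, and decorate that row $i+1$. Each such move raises $z$ and $\dec$ by $1$ and $\dinv$ by $\epsilon(i,a_{i+1}-1)$. It changes the area by $(a_{i+1}-1)-a_{i+1}=-1$, so it preserves $\area+z$. Since $a_{i+1}\geq1$, the new zero and the newly decorated row lie in the same block, so the composition is preserved too.

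By the list of rises in Lemma~\ref{lem:skeleton}, every capped path is $P_T$ for a unique quadruple $(\sigma,r,J,T)$. Indeed, $T$ records its decorated rises of type (2), and deleting them gives $P_0$. Likewise every partially labelled path is $D_V$ for a unique $(\sigma,r,J,V)$. Here $V$ records its decorated rises of type (3); removing these decorations, and the zero before each of them, gives $D_0$. Neither operation touches the slot of an ascent, so condition \eqref{eq:star} is unaffected.

Now write $\phi_\sigma(T)=V\sqcup S$ with $V\subseteq\mathcal V$ and $S\subseteq\{0,\dots,\ell-1\}$, and set
\[
\Psi(P_T)\coloneqq(D_V,S).
\]
This is a bijection that preserves the composition. By the construction of $\phi_\sigma$,
\[
|T|=|V|+|S|,\qquad \sum_{i\in T}\epsilon(i,a_i)=\sum_{i\in V}\epsilon(i,a_{i+1}-1)+\sum_{c\in S}c .
\]
The stated relations between the statistics follow. They give $\wt(P)=t^{z(D)}\,\wt(D)\prod_{c\in S}(uvq^c)$, and summing yields \eqref{eq:push}.
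\end{proof}

For example, let $\sigma=1_0\;3_1\;2_1\;2_0$. Then $\mathcal T=\{2,3,4\}$, with values $\epsilon(i,a_i)=1,0,2$, and $\mathcal V=\{2\}$, with $\epsilon(2,0)=2$. So
\[
\Psi\big(1_0\;3_1\;2_1\;2_0\;\infty_1^\ast\big)=\big(1_0\;3_1\;0_0\;2_1^\ast\;2_0,\ \varnothing\big).
\]
Both paths have dinv $4$ and composition $(3,1)$, although the decoration has moved to another block.

\section{The compositional generalized Delta theorem}

For $b\geq1$, set $\mathsf R_b\coloneqq t^{b-1}(\B_{b-1}+v\,\B_b)$. We can now state our main result.

\begin{theorem}\label{thm:main}
For all compositions $\beta=(\beta_1,\dots,\beta_s)$ and $\gamma$, possibly empty,
\[
\sum_{\comp(D)=(\beta;\gamma)}u^{z(D)}v^{\dec(D)}q^{\dinv(D)}t^{\area(D)}x^D
=u^s\,\cD(u,v)\,\mathsf R_{\beta_s}\cdots\mathsf R_{\beta_1}\,C_\gamma ,
\]
where the sum is over all partially labelled paths of composition $(\beta;\gamma)$.
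\end{theorem}

\subsection{Proof of the main theorem}

\begin{proof}
We first treat $s=0$. Apply Theorem~\ref{thm:DM} to an alphabet with one extra, largest, variable $u$. Since $F[X+u]=\sum_ju^jh_j^\perp F$, we get
\[
A_\gamma=\cL\,C_\gamma .
\]
This holds for $\gamma=\varnothing$ too, as both sides are $1$.

In a capped path, a diagonal row labelled $\infty$ is a block by itself, because no rise can follow it. Its only inversions are the primary ones with the earlier diagonal rows that have a positive label. Deleting all such rows leaves a proper capped path, and they can be put back in any position between blocks. Hence
\[
A_\gamma=\sum_{S\subseteq I(\gamma)}u^{|S|}q^{\inv(S)}A^\circ_{\gamma\setminus S}.
\]
On the other hand, \eqref{eq:EC} and $\cL=\cL^\circ\,\mathbb E(u)$ give
\[
\cL\,C_\gamma=\sum_{S\subseteq I(\gamma)}u^{|S|}q^{\inv(S)}\cL^\circ C_{\gamma\setminus S}.
\]
By induction on $\ell=\ell(\gamma)$ we conclude that $A^\circ_\gamma=\cL^\circ C_\gamma$. Now \eqref{eq:push}, which is trivial for $\ell=0$, together with \eqref{eq:K} and \eqref{eq:D}, gives
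\[
Z_{\varnothing;\gamma}(tu,v)=\frac{\cL^\circ C_\gamma}{(-uv;q)_\ell}=\cD(tu,v)\,C_\gamma .
\]
This is the case $s=0$.

For $s\geq1$ we move the first block to the end of the path, as in \cite{Zab} and \cite{DI}. Write $\beta=(b)\beta'$. A path $D$ of composition $(\beta;\gamma)$ has the form $0_0\,W\,R$. Here $R$ is a path of composition $(\beta';\gamma)$, and $W$ is a sequence of rows of positive height, of which $b-1$ are undecorated. If $W$ is not empty, then its first row is a rise with a positive label, and no other row of $W$ of height $1$ is a rise.

Let $W^-$ be obtained by lowering all heights of $W$ by $1$ and removing the decoration of its first row, if there is one. Then $W^-$ is empty or starts with a positive label. Its composition $\delta$ has size $b$ if a decoration was removed, and size $b-1$ otherwise. The path $D'\coloneqq R\,W^-$ has composition $(\beta';\gamma\delta)$. Conversely, given any path of such a composition, we recover $W^-$ as its last $\ell(\delta)$ blocks, and hence we recover $D$.

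We have $z(D)=z(D')+1$ and $\area(D)=\area(D')+b-1$. The primary and secondary inversions between $W$ and $R$ become, respectively, the secondary and primary inversions between $R$ and $W^-$. The initial zero of $D$ forms an inversion exactly with the $\ell(\gamma)$ diagonal rows that have a positive label. So $\dinv(D)=\dinv(D')+\ell(\gamma)$, and
\[
Z_{(b)\beta';\gamma}=u\,t^{b-1}q^{\ell(\gamma)}\Big(\sum_{\delta\vDash b-1}Z_{\beta';\gamma\delta}+v\sum_{\delta\vDash b}Z_{\beta';\gamma\delta}\Big).
\]
By \eqref{eq:B},
\[
\mathsf R_bC_\gamma=t^{b-1}q^{\ell(\gamma)}\Big(\sum_{\delta\vDash b-1}C_{\gamma\delta}+v\sum_{\delta\vDash b}C_{\gamma\delta}\Big).
\]
The theorem follows by induction on $s$.
\end{proof}

\subsection{Consequences}

Take $s=0$, extract the coefficient of $u^mv^k$, and use \eqref{eq:E} and Theorem~\ref{thm:sum}.

\begin{corollary}\label{cor:main}
For $n>k\geq0$, $m\geq0$ and $\gamma\vDash m+n-k$,
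\[
\cD_{m,k}\,C_\gamma=\sum_{\substack{D\in\PLD(m,n)^{\ast k}\\ \comp(D)=\gamma}}q^{\dinv(D)}t^{\area(D)}x^D .
\]
Summing over $\gamma$ gives the generalized Delta theorem \eqref{eq:gendelta}.
\end{corollary}

\begin{remark}
Let $\gamma=\varnothing$ and $\beta\vDash m+1$, and take the coefficient of $u^{m+1}v^n$ in Theorem~\ref{thm:main}. All undecorated rows are then zeros, and $\beta$ is the zero composition. The scalar product with $e_n$ selects the paths of \cite[Section~5]{DI}, whose enumerator is $\langle\Delta_{h_n}C_\beta,e_{m+1}\rangle$ by \cite{DI,DGZ}. The coefficients of the lower powers of $u$ cover the paths that also have undecorated positive labels.

The other side of the bijection of \cite{DI} is covered as well. For $k=0$, the paths of $\PLD(m,n)^{\ast0}$ with all positive labels equal to $1$ are the two car parking functions that start with a big car. If the composition counts the small cars along with the big ones, their enumerator by the \emph{ordinary} dinv is $\langle\cD_{m,0}C_\gamma,h_n\rangle$.
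\end{remark}

\subsection{On the choice of the composition}

One might prefer not to count the zeros, as in \cite{DGZ,DIV}, or to cut at every diagonal zero, as the zero composition does. With the ordinary dinv, neither choice leads to a formula that is linear in the functions $C_\alpha$. Part (1) below makes more precise a failure observed in \cite{DGZ}.

\begin{proposition}\label{prop:sharp}
Consider the following two ways to attach a composition $\alpha$ to an undecorated partially labelled path.
\begin{enumerate}
\item For paths that start with a positive label: cut before the diagonal rows with a positive label, and count only the positive labels.
\item For paths that start with a zero: cut before all diagonal zeros, and count all rows.
\end{enumerate}
In neither case is there a $\mathbb Q(q,t)$-linear map that sends every $C_\alpha$ to the sum of the weights of the paths of composition $\alpha$.
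\end{proposition}

\begin{proof}
We have $C_{(2,1)}=q\,C_{(1,2)}$ by \cite[Section~3]{HMZ}, so it is enough to show that the enumerators violate this relation.

For (1), take the coefficient of $u^2x_1^3$. The paths of composition $(1,2)$ are
\[
1_0\,1_0\,0_0\,0_0\,1_1,\qquad 1_0\,0_0\,1_0\,0_0\,1_1,\qquad 1_0\,1_0\,0_0\,1_1\,0_0,\qquad 1_0\,1_0\,0_0\,1_1\,0_1,
\]
and they contribute $t(1+2q+t)$. The paths of composition $(2,1)$ are
\[
1_0\,0_0\,0_0\,1_1\,1_0,\qquad 1_0\,0_0\,1_1\,1_0\,0_0,\qquad 1_0\,0_0\,1_1\,0_0\,1_0,\qquad 1_0\,0_0\,1_1\,0_1\,1_0,
\]
and they contribute $qt(2q+q^2+t)$, which is not $q$ times the former.

For (2), take the coefficient of $u^2x_1$. The composition $(1,2)$ gives $0_0\,0_0\,1_0$ and $0_0\,0_0\,1_1$, with total $q^2+t$. The composition $(2,1)$ gives $0_0\,1_0\,0_0$ and $0_0\,1_1\,0_0$, with total $q+qt\neq q(q^2+t)$.
\end{proof}

So the failure that led to ndinv can be repaired in two ways. Changing the statistic, as in \cite{DGZ,DI}, works for two cars. Changing the composition works for all labels and all decorations.

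\end{document}
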